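\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{citethm}{Theorem}
\renewcommand{\thecitethm}{\Alph{citethm}}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title[Matrix Nullstellensatz via Cayley--Hamilton]{A short proof of the real and quaternionic Nullstellensatz for matrix polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cimpri\v c extended the Real Nullstellensatz to left ideals of real and of quaternionic matrix polynomials. We deduce his theorems directly from the scalar case by applying the Cayley--Hamilton theorem to a single matrix. The argument takes about a page and is the same for real and quaternionic coefficients. It needs no prime ideals, no prime submodules and no localization.
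\end{abstract}

\maketitle

\section{Introduction}

\subsection{Real Nullstellensatz}
Our starting point is a classical theorem of Dubois and Risler; see \cite[Theorem 4.1.4 and Corollary 4.1.8]{bcr}. Throughout, $R=\RR[x_1,\ldots,x_d]$. An ideal $J$ of $R$ is called \emph{real} if $\sum_i r_i^2\in J$ forces every $r_i$ to lie in $J$.

\begin{citethm}[Real Nullstellensatz]
\label{thma}
Let $p_1,\ldots,p_m,q\in R$. If $q$ vanishes at all common zeros of $p_1,\ldots,p_m$ in $\RR^d$, then $q$ lies in every real ideal that contains $p_1,\ldots,p_m$.
\end{citethm}

We give a short proof of the three matrix versions of this theorem established in \cite[\S\S1.6--1.8]{main}. They are stated below as Theorems \ref{thmb} and \ref{thmc}. Apart from Theorem \ref{thma}, their proof quotes only the Cayley--Hamilton theorem over a commutative ring.

\subsection{Real and quaternionic matrix polynomials}
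Let $\KK$ be $\RR$ or $\HH$ and put
$$A=M_n(\KK\otimes_\RR R).$$
This is the ring of $n\times n$ matrix polynomials over $\KK$ in $d$ central variables. The involution $F\mapsto F^\ast$ transposes $F$ and conjugates its coefficients. We identify $r\in R$ with the corresponding scalar matrix, so $r$ is central and $r^\ast=r$. Evaluation at a point $a\in\RR^d$ is a $\ast$-homomorphism $A\to M_n(\KK)$. For a column $\vv\in\KK^n$ we write $\|\vv\|^2=\vv^\ast\vv$. This real number is positive unless $\vv=0$.

\subsection{Real left ideals}
\label{subreal}
Following \cite{main}, we call a left ideal $I$ of a ring with involution \emph{real} if $\sum_i F_i^\ast F_i\in I$ forces every $F_i$ to lie in $I$. Intersections preserve this property, so each subset is contained in a smallest real left ideal.

The basic examples in $A$ are the left ideals
$$L(a,\vv)=\{F\in A\mid F(a)\vv=0\}\qquad(a\in\RR^d,\ \vv\in\KK^n).$$
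They are real because
\begin{equation}
\label{norm}
\vv^\ast\Big(\sum_i F_i^\ast F_i\Big)(a)\,\vv=\sum_i\|F_i(a)\vv\|^2 .
\end{equation}

\subsection{Matricial Nullstellensatz in central variables}
For $\KK=\RR$ the next result is the Matricial Real Nullstellensatz of \cite{main}. For $\KK=\HH$ it is the First Matricial Quaternionic Nullstellensatz. We prove both at once in Section \ref{secproof}.

\begin{citethm}[Cimpri\v c]
\label{thmb}
Let $P_1,\ldots,P_m,Q\in A$. Then {\rm(1)} and {\rm(2)} are equivalent.
\begin{enumerate}
\item $Q(a)\vv=0$ whenever $a\in\RR^d$ and $\vv\in\KK^n$ satisfy $P_i(a)\vv=0$ for all $i$.
\item $Q$ lies in the smallest real left ideal of $A$ containing all $P_i$.
\end{enumerate}
\end{citethm}

\subsection{Matricial Nullstellensatz in quaternionic variables}
Let $\HH[z_1,\ldots,z_d]$ be the ring of functions $\HH^d\to\HH$ generated by the constants and the coordinate functions $z_1,\ldots,z_d$. Its involution is pointwise conjugation, and matrices over it carry the conjugate transpose. The Second Matricial Quaternionic Nullstellensatz reads as follows.

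\begin{citethm}[Cimpri\v c]
\label{thmc}
Let $P_1,\ldots,P_m,Q\in M_n(\HH[z_1,\ldots,z_d])$. Then {\rm(1)} and {\rm(2)} are equivalent.
\begin{enumerate}
\item $Q(a)\vv=0$ whenever $a\in\HH^d$ and $\vv\in\HH^n$ satisfy $P_i(a)\vv=0$ for all $i$.
\item $Q$ lies in the smallest real left ideal of $M_n(\HH[z_1,\ldots,z_d])$ containing all $P_i$.
\end{enumerate}
\end{citethm}

As in \cite{main}, this is Theorem \ref{thmb} in other coordinates. The change of coordinates is \cite[Theorem 5]{ap}, and we include its verification.

\begin{proof}
Put $(e_1,e_2,e_3,e_4)=(1,\mathbf i,\mathbf j,\mathbf k)$ and write $z_s=\sum_t y_{s,t}e_t$, where the $y_{s,t}$ are the real coordinates on $\HH^d=\RR^{4d}$. We have
$$y_{s,t}=\operatorname{Re}(\bar e_t z_s),\qquad
\operatorname{Re}h=\tfrac14(h-\mathbf ih\mathbf i-\mathbf jh\mathbf j-\mathbf kh\mathbf k)\quad(h\in\HH).$$
Hence $\HH[z_1,\ldots,z_d]$ is also the ring generated by the constants and the $y_{s,t}$. A polynomial in real variables is determined by its values, so this ring is $\HH\otimes_\RR\RR[y_{1,1},\ldots,y_{d,4}]$, with the same involution and the same evaluations. Now apply Theorem \ref{thmb} in $4d$ variables.
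\end{proof}

\subsection{Strongly real left ideals}
The papers \cite{chmn,free} use a more demanding definition, in which $\sum_i F_i^\ast F_i\in I+I^\ast$ must already force every $F_i$ to lie in $I$. Such left ideals are called \emph{strongly real} in \cite{main}, and they are obviously real. The converse for matrix polynomials \cite[\S1.9]{main} is recovered by the same deduction as there.

\begin{cor}
Every real left ideal $I$ of $A$ or of $M_n(\HH[z_1,\ldots,z_d])$ is strongly real.
\end{cor}

\begin{proof}
By the preceding proof it is enough to treat $A$. Since $A$ is a finite module over the Noetherian ring $R$, the left ideal $I$ is finitely generated. By Theorem \ref{thmb}, $I$ is therefore the intersection of the $L(a,\vv)$ that contain it. Let $\sum_i F_i^\ast F_i=G+H^\ast$ with $G,H\in I$. If $I\subseteq L(a,\vv)$, then \eqref{norm} gives
$$\sum_i\|F_i(a)\vv\|^2=\vv^\ast G(a)\vv+(H(a)\vv)^\ast\vv=0 .$$
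So each $F_i$ lies in all these $L(a,\vv)$, and hence in $I$.
\end{proof}

\subsection{Earlier proofs}
The case $\KK=\RR$ was first proved in \cite{free}, for strongly real left ideals. The proof of Theorem \ref{thmb} in \cite{main} replaces left ideals by submodules. It rests on the decomposition of semiprime submodules into prime ones from \cite{prime}, on a classification of prime submodules, and on the reality of minimal primes over a real ideal. For $\KK=\HH$ each of these tools is then extended to tensor products with a division algebra.

The shortest earlier route that we know is also due to Cimpri\v c, and has two stages. In \cite{dec}, an element $f$ outside a real submodule $N$ is separated from $N$ by a real prime submodule, obtained by localizing at a minimal prime over $(N:f)=\{r\mid rf\in N\}$. In \cite{sheaves}, a separation theorem leads from real prime submodules to real points. Non-commutative versions of both stages, for the strong notion of reality, are given in \cite{pi}. These papers cover far more general rings and modules than we do, and we do not reprove their structure theorems.

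Our proof has two observations in common with \cite{dec}. For a real submodule $N\subseteq M$, the ideal $(N:f)$ is real \cite[Proposition 4.3(a)]{dec}, and $f\in(N:f)M$ implies $f\in N$ \cite[Lemma 4.1(d)]{dec}. The latter property is the notion of semiprimeness of \cite{prime,ary}. We verify the versions we need in a few lines. The new step is to combine them with the characteristic polynomial of $\sum_i P_i^\ast P_i$, which replaces both stages above.

Truncating the Cayley--Hamilton identity of a Gram matrix is an old device: it gives Decell's formula for the Moore--Penrose inverse \cite{decell}. In a similar spirit, Hillar and Nie \cite{hn} reduced Hilbert's 17th problem for matrices to the scalar case through the coefficients of the minimal polynomial.

\section{Proof of Theorem \ref{thmb}}
\label{secproof}

Suppose that (2) holds and that $P_i(a)\vv=0$ for all $i$. Then $L(a,\vv)$ is a real left ideal containing all $P_i$, so it contains $Q$. This proves (1).

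Now suppose that (1) holds, and let $I$ be a real left ideal containing all $P_i$. Put
$$P=\sum_{i=1}^m P_i^\ast P_i\in I,\qquad J=\{r\in R\mid rQ\in I\}.$$
We have to show that $1\in J$.

\smallskip
\emph{First step: $J$ is a real ideal of $R$.}

It is an ideal because $I$ is a left ideal. If $\sum_i r_i^2\in J$, then
$$\sum_i(r_iQ)^\ast(r_iQ)=Q^\ast\Big(\sum_i r_i^2\Big)Q\in I .$$
Hence $r_iQ\in I$, that is, $r_i\in J$ for all $i$.

\smallskip
\emph{Second step: if $a\in\RR^d$, $\vv\in\KK^n$ and $P(a)^k\vv=0$ for some $k\ge0$, then $Q(a)\vv=0$.}

The matrix $P(a)$ is hermitian. So if $k\ge2$, then
$$\|P(a)^{k-1}\vv\|^2=\vv^\ast P(a)^{k-2}P(a)^k\vv=0,$$
and the exponent can be lowered by one. Thus $P(a)\vv=0$ in all cases. By \eqref{norm} we get $P_i(a)\vv=0$ for all $i$, and (1) gives $Q(a)\vv=0$.

\smallskip
\emph{Conclusion.}
The matrix $P$ acts $R$-linearly on the columns $(\KK\otimes_\RR R)^n$, which form a free $R$-module of rank $\ell=n\dim_\RR\KK$. By the Cayley--Hamilton theorem,
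\begin{equation}
\label{ch}
c_0+c_1P+\cdots+c_\ell P^\ell=0\qquad\text{with } c_0,\ldots,c_\ell\in R,\ c_\ell=1 .
\end{equation}
We show by induction on $k$ that $c_k\in J$. Let $0\le k\le\ell$ and assume that $c_j\in J$ for all $j<k$. Put
$$B=c_k+c_{k+1}P+\cdots+c_\ell P^{\ell-k},\qquad E=QB .$$
Every term of $B$ after the first ends with a factor $P\in I$, so
\begin{equation}
\label{cong}
E-c_kQ\in I .
\end{equation}

Let $a\in\RR^d$ be a common zero of the $c_j$ with $j<k$ (any point, if $k=0$). Then \eqref{ch} becomes $P(a)^kB(a)=0$. The second step, applied to the columns of $B(a)$, gives $E(a)=0$.

Write $E^\ast=\sum_s r_sU_s$, where $r_s\in R$ and the $U_s$ form an $\RR$-basis of $M_n(\KK)$. We have just seen that each $r_s$ vanishes at all common real zeros of the $c_j$ with $j<k$. These $c_j$ lie in the real ideal $J$, so $r_s\in J$ by Theorem \ref{thma}. Therefore $E^\ast Q=\sum_s U_s(r_sQ)\in I$. Together with \eqref{cong} this yields
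$$E^\ast E=c_kE^\ast Q+E^\ast(E-c_kQ)\in I .$$
Since $I$ is real, $E\in I$. By \eqref{cong} again, $c_kQ\in I$, that is, $c_k\in J$.

This completes the induction. In particular $1=c_\ell\in J$, so $Q\in I$. \qed

\begin{rem}
The choice of $B$ has a geometric meaning. If $c_k$ is the first coefficient in \eqref{ch} that does not vanish at $a$, then $B(a)/c_k(a)$ is the orthogonal projection onto $\ker P(a)$. Thus the induction runs through the possible ranks of $P(a)$, from the largest to the smallest.
\end{rem}

\end{document}
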